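\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title[Clustering concentration layers]
{Clustering concentration layers on planar domains:
a finite-dimensional construction}
\author{Claude}
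\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$.
S.~Wei and J.~Yang showed that, along a sequence $\ve\to0$, the problem
$$
\ve^2\operatorname{div}(A\nabla u)-Vu+u^p=0,\quad u>0\ \text{ in }\Omega,
\qquad A\nabla u\cdot\nu=0\ \text{ on }\partial\Omega
$$
has solutions with any prescribed number of layers clustering at a suitable
non-degenerate weighted geodesic. We give a short, self-contained proof,
both for geodesics that meet the boundary and for closed ones.
It uses no correction layers and no gluing. Both resonances of the problem
are handled by one lemma on ordinary differential equations, and the
reduced problem is solved by Brouwer's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain with outer normal $\nu$.
Let $V,\fa_1,\fa_2$ be smooth and positive on $\bar\Omega$, and put
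$A=\operatorname{diag}(\fa_1,\fa_2)$. For $p>1$ we study solutions of
\begin{equation}\label{P}
\ve^2\operatorname{div}(A\nabla u)-Vu+u^p=0,\quad u>0\ \text{ in }\Omega,
\qquad A\nabla u\cdot\nu=0\ \text{ on }\partial\Omega
\end{equation}
that concentrate along a curve as $\ve\to0$.

\medskip\noindent$\bullet$
For constant coefficients, concentration on the whole boundary was obtained
by Malchiodi and Montenegro \cite{MM}, and radial clusters of layers by
Malchiodi, Ni and Wei \cite{MNW}. Single and multiple layers along an
interior segment are due to J.~Wei and Yang \cite{WY07,WY08}.

\medskip\noindent$\bullet$
For $A=I$ and variable $V$, Ambrosetti, Malchiodi and Ni \cite{AMN1,AMN2}
conjectured that concentration occurs on non-degenerate critical
submanifolds of a weighted volume. For planar curves the weight is
$V^\sigma$, where $\sigma=\frac{p+1}{p-1}-\frac12$.
Del Pino, Kowalczyk and Wei \cite{dPKW07} proved this for closed planar
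curves, and Mahmoudi, S\'anchez and Yao \cite{MSY} for general closed
submanifolds. Curves that meet $\partial\Omega$ were treated by S.~Wei, Xu
and Yang \cite{WXY}.

\medskip\noindent$\bullet$
Clusters for the full problem \eqref{P} were constructed by S.~Wei and Yang
\cite{WY}, using the infinite-dimensional reduction of \cite{dPKW07}.
The same method is used in the recent papers \cite{Ren,DWY} on related
equations. Our purpose is to prove the theorems of \cite{WY} by a much
shorter argument. The assumptions are as follows.

\begin{itemize}
\item[\bf(A1).] \emph{$\Gamma\subset\bar\Omega$ is a simple smooth curve of
unit length. It meets $\partial\Omega$ only at its two endpoints, it does so
orthogonally, and $\fa_1=\fa_2$ at these points.}
\item[\bf(A2).] \emph{$\Gamma$ is a non-degenerate critical point, among
curves with ends on $\partial\Omega$, of the length $\mathcal J$ in the
metric $V^{2\sigma}(\fa_2\dd y_1^2+\fa_1\dd y_2^2)$.}
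\end{itemize}

Let $\theta\in[0,1]$ be arclength on $\Gamma$, let $n$ be the unit normal,
and put $|\fa|=(\fa_1^2+\fa_2^2)^{1/2}$. By \emph{modified Fermi
coordinates} we mean any smooth chart
$(t,\theta)\in(-\delta_0,\delta_0)\times[0,1]$ of a neighbourhood of
$\Gamma$ in $\bar\Omega$ in which $\Gamma=\{t=0\}$,
$\partial\Omega=\{\theta=0,1\}$, and $\partial_t=An/|\fa|$ along $\Gamma$.
The chart used in \cite{WY} is one of these. On graphs $t=f(\theta)$ the
second variation of $\mathcal J$ has the form
$$
\mathcal J''[f,f]=\int_0^1\big(\cH_1f'^2+2\cH_2ff'+\cH_3f^2\big)\dd\theta .
$$
The corresponding interior and boundary operators are
$$
\cL f=(\cH_1f')'+(\cH_2'-\cH_3)f,\qquad \cB f=\cH_1f'+\cH_2f .
$$
Non-degeneracy means that $f=0$ is the only solution of $\cL f=0$ with
$\cB f=0$ at $\theta=0,1$.

The profile of a layer is the even positive solution of $w''-w+w^p=0$ that
decays at infinity:
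\begin{equation}\label{w}
w(x)=C_p\,\ee^{x}\big(1+\ee^{(p-1)x}\big)^{-\frac2{p-1}},
\qquad C_p=(2p+2)^{\frac1{p-1}} .
\end{equation}
Put $m_0=\int_\R w'^2$ and $c_0=2C_p^2/m_0$, and define along $\Gamma$
\begin{equation}\label{beta}
\beta=\frac{(V\,An\cdot n)^{1/2}}{|\fa|},\qquad
\varsigma=\frac1{c_0\,\beta\,V^\sigma(An\cdot n)^{1/2}} .
\end{equation}

\begin{theorem}\label{T1}
Assume {\bf(A1)}, {\bf(A2)}, and
\begin{equation}\label{H}
\tau_2:=\beta\,\cL(1/\beta)>0\ \text{ on }[0,1],
\qquad \cB(1/\beta)=0\ \text{ at }\theta=0,1 .
\end{equation}
Let $\mu=\frac1{16}\min\{p-1,1\}$. For every $N\ge1$ there is a sequence
$\ve=\ve_l\to0$ along which \eqref{P} has a solution $u_\ve$ with exactly
$N$ layers, in the following sense. Uniformly in the chart,
\begin{equation}\label{profile}
u_\ve=V(0,\theta)^{\frac1{p-1}}\sum_{j=1}^N
w\Big(\beta(\theta)\,\frac{t-\ve f_j(\theta)}{\ve}\Big)+O(\ve^\mu),
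\end{equation}
and $u_\ve\le\ve^{-C}\ee^{-c\operatorname{dist}(\cdot,\Gamma)/\ve}$ in
$\Omega$ for some $c,C>0$. The smooth functions $f_j$ satisfy
\begin{equation}\label{fj}
\|f_j\|_\infty\le C|\ln\ve|,\quad \sum_{j=1}^Nf_j=0,\quad
\beta(f_{j+1}-f_j)=2|\ln\ve|-\ln|\ln\ve|+O(1).
\end{equation}
With $f_0=-\infty$ and $f_{N+1}=+\infty$, they solve the Jacobi--Toda system
\begin{equation}\label{JT}
\ve^2\varsigma\,\cL f_j-\ee^{-\beta(f_j-f_{j-1})}
+\ee^{-\beta(f_{j+1}-f_j)}=0,
\qquad \cB f_j=0\ \text{ at }\theta=0,1 .
\end{equation}
\end{theorem}

Thus neighbouring layers are at distance $O(\ve|\ln\ve|)$, and their centre
of mass is within $O(\ve^{1+\mu})$ of $\Gamma$. The same proof covers closed
curves.

\begin{theorem}\label{T2}
Let $\Gamma\subset\Omega$ be a simple closed curve of unit length that is a
non-degenerate critical point of $\mathcal J$, and suppose that $\tau_2>0$.
Then the conclusions of Theorem \ref{T1} hold, with periodic boundary
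conditions in \eqref{JT}.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{WY}. Indeed,
$$
\tau_2=\cH_2'-\cH_3+2\frac{\beta'^2}{\beta^2}\cH_1
-\frac{\beta''}{\beta}\cH_1-\frac{\beta'}{\beta}\cH_1' .
$$
The ratios written $\mathfrak b_2/\mathfrak b_1$ and
$\mathfrak b_7/\mathfrak b_6$ in \cite{WY} are the values of $-\cH_2/\cH_1$
at $0$ and $1$. So \eqref{H} consists of the positivity and admissibility
conditions of that paper. Here \eqref{JT} holds exactly rather than
approximately, and we do not need $\Gamma$ to separate $\Omega$.
Our $\varsigma$ agrees with Appendix B of the arXiv version of \cite{WY};
the formula in its Section 5 omits a positive factor that appears in that
appendix.
\end{remark}

\begin{remark}
Three choices shorten the proof.
\begin{itemize}
\item[(a)] We work in the metric $VA^{-1}$ and divide $u$ by $V^{1/(p-1)}$.
Then there is no interior error of order $\ve$ to correct.
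\item[(b)] We impose orthogonality on finitely many tangential Fourier modes
only. The linearized operator is then coercive in $H^1(\Omega)$, and we need
only continuous dependence on the parameters.
\item[(c)] The positions and the amplitudes of the layers both obey equations
for fast oscillators. Lemma \ref{osc} solves both with data that need not be
small, so no boundary corrections have to be built.
\end{itemize}
Several ingredients are borrowed. The amplitude parameters $e_j$ come from
\cite{dPKW07}, and the use of the Toda system from \cite{dPKW08}. The leading
term $F^0$ below and the logarithmic resonance come from \cite{dPKWY}.
Splitting tangential modes by frequency goes back to \cite{MM}. The proof of
Lemma \ref{osc} is the classical normal form argument, carried out by
integration by parts; compare \cite{Sh,BIT}. No lemma from these papers or
from \cite{WY} is used.
\end{remark}

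The paper is organized as follows.
\begin{itemize}
\item[1.] Section \ref{S2} normalizes the equation and interprets \eqref{H}.
\item[2.] Section \ref{S3} introduces the parameters and outlines the proof.
\item[3.] Section \ref{S4} estimates the error of the approximate solution.
\item[4.] Section \ref{S5} reduces the problem to finitely many equations,
and Section \ref{S6} solves them.
\end{itemize}

\section{Geometric preliminaries}\label{S2}

\subsection{Normalization of the equation}
Define a function, a metric and a measure by
$$
\alpha=V^{\frac1{p-1}},\qquad g=VA^{-1},\qquad \dd\fm=V\alpha^2\dd y .
$$
Then $\dd\fm=\varrho\dd\mathrm{vol}_g$ with
$\varrho=\alpha^2\sqrt{\fa_1\fa_2}$, and $\varrho^2g$ is the metric in
{\bf(A2)}. We write $u=\alpha v$ and use the identity
$$
A\nabla(\alpha v)\cdot\nabla(\alpha\phi)
=\alpha^2A\nabla v\cdot\nabla\phi+A\nabla\alpha\cdot\nabla(\alpha v\phi).
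$$
The weak form of \eqref{P}, with $u_+^p$ in place of $u^p$, becomes
\begin{equation}\label{weak}
S(v)[\phi]:=B(v,\phi)-\frac1\ve\int_\Omega v_+^p\phi\dd\fm=0
\qquad\text{for all }\phi\in H^1(\Omega),
\end{equation}
where
$$
B(v,\phi)=\frac1\ve\int_\Omega
\big(\ve^2g(\nabla v,\nabla\phi)+(1+\ve^2q)v\phi\big)\dd\fm
+\ve\int_{\partial\Omega}\hat q\,v\phi .
$$
Here $q=-\operatorname{div}(A\nabla\alpha)/(V\alpha)$ and
$\hat q=\alpha A\nabla\alpha\cdot\nu$ are fixed smooth functions.

\subsection{Coordinates and the second variation}
Let $s=s(\theta)\in[0,\ell]$ be $g$-arclength on $\Gamma$, and let $\rho(s)$
be the restriction of $\varrho$ to $\Gamma$. Thus
$\rho\,s'=V^\sigma(An\cdot n)^{1/2}$. For functions of $s$ we write
$\Delta F=\rho^{-1}(\rho F')'$.

\begin{lemma}\label{geo}
A neighbourhood of $\Gamma$ in $\bar\Omega$ has coordinates
$(r,s)\in(-\delta,\delta)\times[0,\ell]$ such that $r=\beta t+O(t^2)$,
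$s=s(\theta)+O(t)$, and $\partial\Omega=\{s=0,\ell\}$. In these coordinates
$\dd\fm=\fm(r,s)\dd r\dd s$ and
\begin{equation}\label{metric}
\begin{gathered}
g^{rr}=1,\qquad g^{rs}=O(r^2),\qquad g^{ss}=1+k(s)r+O(r^2),\\
\fm=\rho(s)\big(1-\tfrac12Q(s)r^2+O(r^3)\big),
\end{gathered}
\end{equation}
with smooth $k$ and $Q>0$. If $J=\Delta+Q$ and
$F(s(\theta))=\beta(\theta)f(\theta)$, then
\begin{equation}\label{dict}
\cL f=\rho\beta s'\,JF,\qquad \cB f=\rho\beta F'\ \text{ at the endpoints}.
\end{equation}
In particular, $J$ is invertible under Neumann conditions.
\end{lemma}

\begin{proof}
Extend the coefficients and $\Gamma$ slightly beyond $\bar\Omega$. Let
$(r,\tilde s)$ be Fermi coordinates of $\Gamma$ for $g$, and let $\tilde\fm$
be the density of $\dd\fm$ in them. The vector $An/|\fa|$ is $g$-normal to
$\Gamma$ and has $g$-length $\beta$. So $r=\beta t+O(t^2)$ for a suitable
orientation.

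At the endpoints $g$ is a multiple of the Euclidean metric. Hence
$\partial\Omega$ is given there by $\tilde s=\varphi_0(r)$ and
$\tilde s=\ell+\varphi_1(r)$, with $\varphi_i(0)=\varphi_i'(0)=0$.

A graph $r=F(\tilde s)$ has length
$\int(\tilde\fm^2+\varrho^2F'^2)^{1/2}\dd\tilde s$, taken between these two
arcs. Stationarity gives $\tilde\fm_r(0,s)=0$. Put
$Q=-\tilde\fm_{rr}(0,s)/\rho$. Up to cubic terms in $F$, the length exceeds
that of $\Gamma$ by one half of
$$
\int_0^\ell\rho\,(F'^2-QF^2)\dd s
+\rho(\ell)\varphi_1''(0)F(\ell)^2-\rho(0)\varphi_0''(0)F(0)^2 .
$$
To first order, the graph $t=f$ is the graph $r=\beta f$. Since the first
variation vanishes, the displayed expression with $F=\beta f$ equals
$\mathcal J''[f,f]$. Polarizing and integrating by parts, we get
$\cL f=\rho\beta s'JF$, and $\cB f=\rho\beta(F'+\varphi_i''(0)F)$ at the two
ends.

Now take $F=1$. Then \eqref{H} says exactly that $Q>0$ and
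$\varphi_0''(0)=\varphi_1''(0)=0$. This proves \eqref{dict}. Finally, define
the coordinate $s$ by
$\tilde s=s+(1-s/\ell)\varphi_0(r)+(s/\ell)\varphi_1(r)$. Then
$\tilde s=s+O(r^3)$, and \eqref{metric} follows.
\end{proof}

Put $x=r/\ve$, so that $\ve^{-1}\dd\fm=\fm\dd x\dd s$. By \eqref{metric}, the
operator $\Delta_\fm=\fm^{-1}\partial_i(\fm g^{ij}\partial_j)$ satisfies
\begin{equation}\label{lap}
\begin{aligned}
\ve^2\Delta_\fm={}&\partial_x^2+\ve^2(\Delta-Qx\partial_x)
+\ve^3kx\,\partial_s^2\\
&+\ve^3\big(O(x^2)\partial_x+O(x^2)\partial_x\partial_s
+O(|x|)\partial_s\big)+\ve^4O(x^2)\partial_s^2 .
\end{aligned}
\end{equation}

\section{Outline of the proof}\label{S3}

\subsection{Notation}
Throughout, $\ve$ is small. The constants in $\lesssim$ and $O(\cdot)$ are
independent of $\ve$ and of the parameters $h,\tilde h$ introduced below.
We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for norms on $(0,\ell)$, and
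$O_1(\cdot)$ for a bound in $\|\cdot\|_1$. Let $\gamma=4\mu$, so that
$\gamma<p-1$ and $\gamma\le\frac14$. Define $\Lambda$ and $D$ by
$$
D=\ve^2\Lambda=c_0\ee^{-\Lambda},\qquad\text{so that}\qquad
\Lambda=2|\ln\ve|-\ln|\ln\ve|+O(1).
$$

On $H^1(\Omega)$ we use the norm
$\|\phi\|^2=\ve^{-1}\int_\Omega(\ve^2|\nabla\phi|_g^2+\phi^2)\dd\fm$.
The Gagliardo--Nirenberg and trace inequalities give, for each $\vartheta>0$,
\begin{equation}\label{sob}
\frac1\ve\int_\Omega|\phi|^{2+\vartheta}\dd\fm
\lesssim\ve^{-\vartheta/2}\|\phi\|^{2+\vartheta},\qquad
\ve\sup_s\int\phi^2\dd x+\int_{\partial\Omega}\phi^2\lesssim\|\phi\|^2 .
\end{equation}
Hence $B(v,\phi)$ differs from the scalar product of this norm by
$O(\ve)\|v\|\|\phi\|$.

Let $Z$ be the positive multiple of $w^{(p+1)/2}$ with $\int_\R Z^2=1$.
The functions $w$, $Z$ and each of their derivatives are $O(w)$, and
$w\lesssim\ee^{-|x|}$. The operator $L_0=\partial_x^2-1+pw^{p-1}$ satisfies
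$L_0w'=0$ and $L_0Z=\lambda_0Z$, where $\lambda_0=\frac14(p-1)(p+3)$.
As $w'$ has a single zero, Sturm theory shows that the rest of the spectrum
lies below a negative number. So there is $c_1>0$ such that, for
$\phi\in H^1(\R)$,
\begin{equation}\label{1d}
\int pw^{p-1}\phi^2\le(1-c_1)\int(\phi'^2+\phi^2)
+C\Big(\int\phi Z\Big)^2+C\Big(\int\phi w'\Big)^2 .
\end{equation}

For small $e\in\R$ put
$$
\mathcal N(e)=(w+eZ)^p-w^p-pw^{p-1}eZ,\qquad
\cT_0(e)=\lambda_0e+\int_\R\mathcal N(e)Z\dd x .
$$
Since $Z/w$ is bounded, $\mathcal N(e)=O(e^2w^p)$ and $\cT_0$ is smooth near
$0$, for every $p>1$. Note that $\mathcal N(e)$ is an even function of $x$.

\subsection{The gap conditions}
Let $a_j=j(N-j)/2$ for $0\le j\le N$, so that $a_{j-1}-a_j=j-\frac{N+1}2$.
Define $F^0=(F_1^0,\dots,F^0_N)$ by
$$
F^0_{j+1}-F^0_j=\Lambda-\ln(a_jQ),\qquad \sum_jF_j^0=0 .
$$
Then $F_j^0=(a_{j-1}-a_j)\Lambda+R_j(s)$, where the $R_j$ are smooth,
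independent of $\ve$, and sum to zero. Put $\omega_i=\sqrt{i(i+1)/2}$.
We require, for $1\le i\le N-1$ and $1\le j\le N$,
\begin{equation}\label{gap}
\Big|\sin\Big(\omega_i\sqrt\Lambda\int_0^\ell\!\sqrt Q\Big)\Big|\ge\frac1{4N},
\qquad
\Big|\sin\Big(\sqrt{\lambda_0}\Big[\frac\ell\ve
-\frac12\int_0^\ell kF_j^0\Big]\Big)\Big|\ge\frac1{4N}.
\end{equation}
The second condition depends on $j$ because the layers have slightly
different lengths.

There are arbitrarily small $\ve$ satisfying \eqref{gap}. For each $i$, the
values of $\sqrt\Lambda$ at which the first sine is less than $1/(2N)$ in
modulus have density at most $1/(2N)$ in $(0,\infty)$. So we can choose an
arbitrarily small $\ve$ that avoids these $N-1$ sets.

Now increase $1/\ve$ by at most $\pi/(\ell\sqrt{\lambda_0})$. This changes
$\Lambda$ and $F^0$ by $O(\ve)$, so the first condition persists. Up to
$O(\ve)$, it translates the $N$ phases in the second condition by a common
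amount, which we may choose freely in $[0,\pi]$. Any $N$ points of
$\R/\pi\mathbb Z$ leave a gap of length at least $\pi/N$. Hence a suitable
translation gives the second condition.

From now on, $\ve$ is any sufficiently small number satisfying \eqref{gap}.

\subsection{The parameters}
The positions $F_j$ and amplitudes $e_j$ of the layers are determined by
forcing terms $h_j,\tilde h_j\in L^1(0,\ell)$ with
\begin{equation}\label{ball}
\|h_j\|_1\le\ve^\mu,\qquad\|\tilde h_j\|_1\le\ve^{-\mu},
\qquad j=1,\dots,N .
\end{equation}
With $F_0=-\infty$ and $F_{N+1}=+\infty$, write
$T_j(F)=\ee^{-(F_j-F_{j-1})}-\ee^{-(F_{j+1}-F_j)}$.

\begin{proposition}\label{ode}
For $(h,\tilde h)$ as in \eqref{ball} there are
$F_j,e_j\in W^{2,1}(0,\ell)$, with $F_j'=e_j'=0$ at $s=0,\ell$, such that
\begin{align}
JF_j-c_0\ve^{-2}T_j(F)&=h_j,\label{Feq}\\
(1+\ve kF_j^*)\Delta e_j+\ve^{-2}\cT_0(e_j)&=\tilde h_j .\label{eeq}
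\end{align}
Here $F$ depends only on $h$, and $F^*$ denotes its value at $h=0$.
The map $(h,\tilde h)\mapsto(F,e)$ is continuous from $L^1$ to $C^1$.
Moreover $\sum_jF_j^*=0$, and
\begin{gather}
|F-F^0|\lesssim\Lambda^{-1/2},\qquad|F-F^*|\lesssim\ve^\mu,\qquad
|F'|\lesssim1,\qquad\|F''\|_1\lesssim\Lambda,\label{Fest}\\
\|e\|_\infty+\ve\|e'\|_\infty+\ve^2\|e''\|_1\lesssim\ve^{1-\mu}.\label{eest}
\end{gather}
\end{proposition}

This statement concerns ordinary differential equations only. It is proved
in Section \ref{S62}.

The plan is now as follows. We take $h,\tilde h$ in a finite-dimensional
space and build an approximate solution $U$ from $F$ and $e$. We solve
\eqref{weak} near $U$ up to finitely many Lagrange multipliers. These turn
out to equal $(h,\tilde h)$ up to errors much smaller than the bounds
\eqref{ball}, so Brouwer's theorem makes them vanish.

\section{The approximate solution}\label{S4}

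The centre $X_j$ of the $j$-th layer is a slight shift of $F_j$, chosen to
cancel two oscillating terms in \eqref{odd} below. Put
$k_0=\frac2{m_0}\int_\R Z'w'$ and $k_1(s)=\frac{k(s)}{m_0}\int_\R xZw'$, and
define
\begin{equation}\label{shift}
X_j(s)=F_j(s)+\int_0^sG_j,\qquad G_j=-k_0e_jF_j'+\ve k_1e_j' .
\end{equation}
Then $X_j'=0$ at $s=0,\ell$. By \eqref{Fest} and \eqref{eest},
\begin{equation}\label{Xest}
|G_j|\lesssim\ve^{1-\mu},\qquad
G_j'=-k_0e_j'F_j'+\ve k_1e_j''+O_1(\ve^{1-\mu}\Lambda).
\end{equation}
In particular $|X_j|\lesssim\Lambda$, $|X_j'|\lesssim1$,
$\|X_j''\|_1\lesssim\ve^{-\mu}$ and $X_{j+1}-X_j=\Lambda+O(1)$.

Let $w_j$, $w_j'$, $Z_j$ denote $w$, $w'$, $Z$ evaluated at $x-X_j(s)$.
We multiply them by a fixed cut-off function of $r$ that equals $1$ near
$r=0$, and extend them by zero to $\Omega$. The cut-off causes errors of
order $\ee^{-c/\ve}$, which we do not display. Set
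$$
U_j=w_j+e_jZ_j,\qquad U=\sum_jU_j .
$$
Then
\begin{equation}\label{overlap}
U_j=w_j\big(1+O(\ve^{1-\mu})\big),\qquad
w_iw_j\lesssim\ee^{-|X_i-X_j|}\lesssim D\quad(i\ne j).
\end{equation}

\subsection{The error of one layer}
Let $E_j=-\ve^2\Delta_\fm U_j+(1+\ve^2q)U_j-U_j^p$. We write $O_*(\cdot)$
for a bound in the norm
$\|E\|_*=\int_0^\ell\|E(\cdot,s)\|_{L^2(\dd x)}\dd s$.

\begin{lemma}\label{one}
We have $\ve^{-2}E_j=P_j+O_*(\ve^{1-2\mu})$, where
$|P_j|\le b(s)(1+|x-X_j|)w_j$ for some $b$ with
$\|b\|_1\lesssim\ve^{-2\mu}$, and
$$
\int P_jw_j'\dd x=m_0JF_j+O_1(\ve^{1-2\mu}),\qquad
\int P_jZ_j\dd x=-\tilde h_j+O_1(1).
$$
\end{lemma}

\begin{proof}
We drop the index $j$ on $X,F,G,e$ and evaluate the profiles at $\xi=x-X$.
We have $\partial_x^2U_j-U_j+U_j^p=\lambda_0eZ+\mathcal N(e)$ and
$$
\Delta U_j=(\Delta e)Z-(\Delta X)(w'+eZ')-2e'X'Z'+X'^2(w''+eZ'').
$$
Insert these into \eqref{lap}. The result is
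$\ve^{-2}E_j=P^{\rm odd}+P^{\rm even}+O_*(\ve^{1-2\mu})$, where
\begin{align}
P^{\rm odd}&=(JX)w'+2e'X'Z'-\ve ke''\xi Z,\label{odd}\\
P^{\rm even}&=-\big(\Delta e+\ve kXe''+\ve^{-2}\lambda_0e\big)Z
-\ve^{-2}\mathcal N(e)+Q\xi w'+q(0,s)w-X'^2w''.\notag
\end{align}
The omitted terms are of two kinds.
\begin{itemize}
\item The terms $e(\Delta X)Z'$, $eX'^2Z''$, $QxeZ'$ and $qeZ$ are
$O_*(\ve^{1-2\mu})$.
\item The terms $(q-q(0,s))w$ and $\ve kx(\partial_s^2U_j-e''Z)$, and the
contribution of the second line of \eqref{lap}, are
$O_*(\ve^{1-\mu}\Lambda^2)$.
\end{itemize}

Put $P_j=P^{\rm odd}+P^{\rm even}$. By parity, \eqref{shift} and
\eqref{Xest},
$$
\int P_jw'\dd\xi=m_0\big(JX+k_0e'X'-\ve k_1e''\big)
=m_0JF+O_1(\ve^{1-2\mu}).
$$
Next, $|X-F^*|\lesssim\ve^\mu$ and $\ve\|e''\|_1\lesssim\ve^{-\mu}$. Hence
$\ve kXe''=\ve kF^*\Delta e+O_1(1)$, and \eqref{eeq} gives
$$
\Delta e+\ve kXe''+\ve^{-2}\cT_0(e)=\tilde h_j+O_1(1).
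$$
This yields the projection on $Z$. Together with
$\ve^{-2}e^2\lesssim\ve^{-2\mu}$, it also yields the pointwise bound on $P_j$.
\end{proof}

\subsection{The interaction}
Put $I=U^p-\sum_jU_j^p$ and $\Xi=D^{(1+\gamma)/2}U^{p-1-\gamma}$.
Since $\gamma<p-1$, the function $U^{p-1-\gamma}$ is bounded in
$L^1(\dd x)\cap L^2(\dd x)$, uniformly in $s$.

\begin{lemma}\label{inter}
We have $0\le I\lesssim\Xi$ and
$|U^{p-1}-w_j^{p-1}|\,w_j\lesssim\Xi+\ve^{1-\mu}w_j$. Moreover,
$$
\int IZ_j\dd x=O(D),\qquad
\int Iw_j'\dd x=c_0m_0T_j(F)+O(D^{1+\gamma/2}).
$$
\end{lemma}

\begin{proof}
Let $\hat U_j=U-U_j$. By \eqref{overlap}, $U_j\hat U_j\lesssim D$. So
$\min(U_j,\hat U_j)$ is at most a constant times each of $D/U$ and $D^{1/2}$.
Therefore
$$
0\le U_j(U^{p-1}-U_j^{p-1})\lesssim U^{p-1}\min(U_j,\hat U_j)
\lesssim U^{p-1}(D/U)^\gamma D^{(1-\gamma)/2}=\Xi .
$$
The sum over $j$ of the left side is $I$. With \eqref{overlap}, this gives
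both pointwise bounds.

We claim that
\begin{equation}\label{lin}
U_j\,\big|I-pU_j^{p-1}\hat U_j\big|\lesssim D^{1/2}\,\Xi .
\end{equation}
If $\hat U_j\le U_j$, then $\hat U_j\lesssim D^{1/2}$. By Taylor's formula
the left side of \eqref{lin} is at most a constant times
$$
U_j\big(U_j^{p-2}\hat U_j^2+\hat U_j^p\big)
\lesssim(U_j\hat U_j)\,\hat U_j^\gamma\,U_j^{p-1-\gamma}
\lesssim D^{1/2}\Xi .
$$
If $U_j\le\hat U_j$, then $U_j\lesssim D^{1/2}$, and both $U_jI$ and
$U_j^p\hat U_j=(U_j\hat U_j)U_j^\gamma U_j^{p-1-\gamma}$ are $O(D^{1/2}\Xi)$.
This proves the claim.

By \eqref{lin} and \eqref{overlap}, for $Y=w_j'$ and $Y=Z_j$,
$$
\int IY\dd x=\sum_{i\ne j}\int pw_j^{p-1}w_iY\dd x+O(D^{1+\gamma/2}),
$$
and each integral on the right is $O(D)$. To evaluate it for $Y=w_j'$, note
that \eqref{w} gives $|w(x)-C_p\ee^x|\lesssim\ee^{(1+\gamma)x}$ on $\R$. Also
$\int w^p\ee^x=\int(w-w'')\ee^x=2C_p$. Since $1+\gamma<p$, we get for $d>0$
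$$
\int_\R(w^p)'(x)\,w(x\pm d)\dd x=\pm2C_p^2\ee^{-d}+O(\ee^{-(1+\gamma)d}).
$$
Thus the neighbours $i=j\pm1$ contribute
$2C_p^2T_j(X)+O(D^{1+\gamma})$, and the other layers contribute $O(D^2)$.
Finally, $T_j(X)=T_j(F)+O(D\ve^{1-\mu})$.
\end{proof}

\subsection{The total error}

\begin{proposition}\label{err}
For $\phi\in H^1(\Omega)$ we have
$|S(U)[\phi]|\lesssim\ve^{1+\gamma}\Lambda\|\phi\|$.
For $\zeta\in C^1[0,\ell]$ with $\|\zeta\|_\infty\le1$,
\begin{equation}\label{proj}
\begin{aligned}
\ve^{-2}S(U)[\zeta w_j'/\fm]&=m_0\int_0^\ell h_j\zeta\dd s+O(\ve^{2\mu}),\\
\ve^{-2}S(U)[\zeta Z_j/\fm]&=-\int_0^\ell\tilde h_j\zeta\dd s+O(\Lambda).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
At $s=0,\ell$ we have $\partial_sU=0$, and $g^{rs}=O(r^2)$. Integration by
parts therefore gives, for $\phi\in C^1(\bar\Omega)$,
$$
S(U)[\phi]=\iint\Big(\sum_iE_i-I\Big)\phi\,\fm\dd x\dd s
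+\ve^2\sum_{s=0,\ell}\int\big(\tilde q(\ve x,s)U+O(\ve x^2)U_x\big)\phi\dd x,
$$
where $\tilde q$ is a fixed smooth function. Lemma \ref{one} gives
$\|E_i\|_*\lesssim\ve^{2-2\mu}$. By \eqref{sob} and Lemma \ref{inter},
$$
|S(U)[\phi]|\lesssim\big(\ve^{3/2-2\mu}+D^{(1+\gamma)/2}+\ve^{3/2}\big)\|\phi\|
\lesssim\ve^{1+\gamma}\Lambda\|\phi\| .
$$
The bound extends to $H^1(\Omega)$ by density.

In \eqref{proj}, the main terms come from $E_j-I$, by Lemmas \ref{one} and
\ref{inter} and equation \eqref{Feq}. After division by $\ve^2$, the
remainders are $O(\ve^{1-2\mu}+\ve^\gamma\Lambda^2)$ for $w_j'$ and
$O(\Lambda)$ for $Z_j$.

For $i\neq j$ we have $w_iw_j\lesssim D^{1/2}w_i^{1/2}$, so the terms $E_i$
contribute $O(\ve^{-2\mu}D^{1/2})$. The boundary integrals contribute $O(1)$
for $Z_j$. For $w_j'$ they contribute only $O(\ve\Lambda^2+D^{1/2})$, because
$\tilde q/\fm$ is constant up to $O(\ve|x|)$ and $U_j$ is even about $X_j$.
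\end{proof}

\section{Derivation of the reduced equations}\label{S5}

\subsection{The projected problem}
Let $K=\lceil\Lambda/\ve\rceil$, and let $\E$ be the span of
$\cos(i\pi s/\ell)$ for $0\le i\le K$. If $\zeta\in\E$, then $\zeta''\in\E$
and $\zeta'(0)=\zeta'(\ell)=0$. We use two classical facts \cite{Zyg}.
Bernstein's inequality gives
$\|\zeta'\|_\infty\le(\pi K/\ell)\|\zeta\|_\infty$ for $\zeta\in\E$.
Lebesgue's estimate says that the $L^2$-orthogonal projection onto $\E$ has
norm $O(\ln K)$ on $L^\infty$. Applying the latter to $\operatorname{sign}b$,
we get
\begin{equation}\label{leb}
\|b\|_1\lesssim\Lambda\sup\Big\{\int_0^\ell b\zeta\dd s:\
\zeta\in\E,\ \|\zeta\|_\infty\le1\Big\}\qquad\text{for }b\in\E .
\end{equation}

Let $Y$ run over the $2N$ functions $w_j',Z_j$. For each $s$ they are almost
orthogonal in $L^2(\dd x)$, and so linearly independent. Put
$\psi_Y(s)=\int\psi Y\dd x$ and
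$$
\mathbb K=\operatorname{span}\{\zeta Y/\fm:\zeta\in\E\},\qquad
\mathbb H=\{\psi\in H^1(\Omega):\psi_Y\perp\E\ \text{for every }Y\}.
$$
The space $\mathbb H$ consists of the functions orthogonal to $\mathbb K$ in
$L^2(\dd\fm)$. Hence $H^1(\Omega)=\mathbb H\oplus\mathbb K$. We write
\begin{equation}\label{exp}
S(U+\psi)[\phi]=S(U)[\phi]+\mathcal Q(\psi,\phi)
-\frac1\ve\int_\Omega\mathcal R(\psi)\phi\dd\fm,
\end{equation}
where
$$
\mathcal Q(\psi,\phi)=B(\psi,\phi)-\frac p\ve\int_\Omega U^{p-1}\psi\phi\dd\fm,
\qquad \mathcal R(\psi)=(U+\psi)_+^p-U^p-pU^{p-1}\psi .
$$

\begin{proposition}\label{red}
There is $\psi\in\mathbb H$, depending continuously on $(h,\tilde h)$, such
that $S(U+\psi)$ vanishes on $\mathbb H$ and
$\|\psi\|\lesssim\ve^{1+\gamma}\Lambda$.
\end{proposition}

\begin{proof}
We first show that $\mathcal Q$ is coercive on $\mathbb H$. Let
$\psi\in\mathbb H$. The function $\psi_Y$ has no frequencies up to $K$, so
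$$
\|\psi_Y\|_{L^2}\lesssim K^{-1}\|\psi_Y'\|_{L^2}
\lesssim(K\ve)^{-1}\|\psi\|=o(1)\|\psi\| .
$$
Take cut-off functions $0\le\chi_j\le1$ of $x-X_j$ that equal $1$ for
$|x-X_j|\le\Lambda/5$, vanish for $|x-X_j|\ge\Lambda/3$, and have derivative
$O(1/\Lambda)$. Their supports are disjoint. On these supports
$\fm=\rho(1+o(1))$ and $\psi_x^2\le(1+o(1))\ve^2|\nabla\psi|_g^2$.
Also $U^{p-1}\le\sum_j\chi_j^2w_j^{p-1}+o(1)$ uniformly.

Apply \eqref{1d} to $\chi_j\psi$ for each $s$. The integrals of $\chi_j\psi$
against $Y=w_j',Z_j$ equal $\psi_Y+o(1)\|\psi(\cdot,s)\|_{L^2(\dd x)}$. Hence
\begin{align*}
\frac p\ve\int_\Omega U^{p-1}\psi^2\dd\fm
&\le\sum_j\iint pw_j^{p-1}(\chi_j\psi)^2\rho\dd x\dd s+o(1)\|\psi\|^2\\
&\le(1-c_1+o(1))\|\psi\|^2 .
\end{align*}
So $\mathcal Q(\psi,\psi)\ge\frac12c_1\|\psi\|^2$ on $\mathbb H$.

Next, $|\mathcal R'(\psi)|\lesssim|\psi|^\gamma+|\psi|^{p-1}$. By H\"older's
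inequality and \eqref{sob} with $\vartheta=\gamma$ and $\vartheta=p-1$,
$$
\Big|\frac1\ve\int_\Omega\big(\mathcal R(\psi_1)-\mathcal R(\psi_2)\big)
\phi\dd\fm\Big|\lesssim\ve^{\gamma/2}\|\psi_1-\psi_2\|\,\|\phi\|
\qquad\text{if }\|\psi_1\|,\|\psi_2\|\le\ve .
$$
Invert $\mathcal Q$ on $\mathbb H$ by the Lax--Milgram theorem. By
\eqref{exp} and Proposition \ref{err}, the equation becomes a fixed point
problem for a contraction of the ball $\{\|\psi\|\le\ve\}$ of $H^1(\Omega)$,
with values in $\mathbb H$. Its fixed point has the stated size.

For fixed $\ve$, the function $U$ and a basis of the finite-dimensional space
$\mathbb K$ depend continuously on $(h,\tilde h)$ in $C^1(\bar\Omega)$. So the
projection onto $\mathbb H$, the contraction and its fixed point all depend
continuously on $(h,\tilde h)$.
\end{proof}

\subsection{The remaining equations}

\begin{proposition}\label{mult}
For $\zeta\in\E$ with $\|\zeta\|_\infty\le1$, the estimates \eqref{proj} hold
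with $U+\psi$ in place of $U$.
\end{proposition}

\begin{proof}
Let $\phi=\zeta Y/\fm$, where $Y=w_j'$ or $Y=Z_j$, and let $\lambda=0$ or
$\lambda=\lambda_0$ accordingly. Bernstein's inequality gives
$\ve|\zeta'|\lesssim\Lambda$. We also have
$$
\fm\phi_x=\zeta Y_x+O(\ve w_j),\qquad
\ve\fm\phi_s=\ve\zeta'Y+O(\ve w_j),\qquad Y_s=O(w_j).
$$
Using \eqref{metric}, and Lemma \ref{inter} to replace $U^{p-1}$ by
$w_j^{p-1}$, we obtain
$$
\mathcal Q(\psi,\phi)=\iint\Big[\zeta\big(\psi_xY_x+\psi Y-pw_j^{p-1}\psi Y\big)
+\ve^2\zeta'(\psi Y)_s\Big]\dd x\dd s+O(\ve^{1-\mu})\|\psi\| .
$$
The double integral equals
$-\int_0^\ell(\lambda\zeta+\ve^2\zeta'')\psi_Y\dd s$. This vanishes because
$\psi_Y\perp\E$.

Distinguishing the cases $|\psi|\le U/2$ and $|\psi|>U/2$, we find
$U|\mathcal R(\psi)|\lesssim\psi^2+|\psi|^{p+1}$. Since $|\phi|\lesssim U$,
the last term of \eqref{exp} is $O(\|\psi\|^2)$ by \eqref{sob}. So replacing
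$U$ by $U+\psi$ changes $S(U)[\phi]$ by
$$
O\big(\ve^{1-\mu}\|\psi\|+\|\psi\|^2\big)=O(\ve^{2+3\mu}\Lambda)
=O(\ve^{2+2\mu}).\qedhere
$$
\end{proof}

\section{Choice of the parameters}\label{S6}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1: existence.}
Let $\mathcal D$ be the compact convex set of $(h,\tilde h)\in\E^{2N}$ that
satisfy \eqref{ball}. For $(h,\tilde h)\in\mathcal D$ put $v=U+\psi$. Define
$\mathbf c_j,\mathbf d_j\in\E$ by requiring, for all $\zeta\in\E$,
$$
S(v)[\zeta w_j'/\fm]=\ve^2m_0\int_0^\ell\mathbf c_j\zeta\dd s,\qquad
S(v)[\zeta Z_j/\fm]=-\ve^2\int_0^\ell\mathbf d_j\zeta\dd s .
$$
By Proposition \ref{mult} and \eqref{leb},
$$
\|h_j-\mathbf c_j\|_1\lesssim\ve^{2\mu}\Lambda=o(\ve^\mu),\qquad
\|\tilde h_j-\mathbf d_j\|_1\lesssim\Lambda^2=o(\ve^{-\mu}).
$$
So the continuous map
$(h,\tilde h)\mapsto(h-\mathbf c,\tilde h-\mathbf d)$ sends $\mathcal D$ into
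itself. By Brouwer's theorem it has a fixed point, and there
$\mathbf c=\mathbf d=0$. Then $S(v)$ vanishes on both $\mathbb H$ and
$\mathbb K$, so $v$ solves \eqref{weak}.

Put $u=\alpha v$. It is not zero, and testing its equation with $u_-$ gives
$u\ge0$. By elliptic regularity, the strong maximum principle and Hopf's
lemma, $u$ is a classical solution of \eqref{P}, positive on $\bar\Omega$.

\smallskip\noindent\textbf{Step 2: the profile.}
In the variable $y/\ve$, the $H^1$ norm of $\psi$ is
$O(\ve^{-1/2}\|\psi\|)=o(1)$, and $U$ is bounded in $C^1$. So $u^p$ is
bounded in $L^4$ on unit balls. Local $W^{2,4}$ estimates give
$|u|+\ve|\nabla u|\lesssim1$, and therefore
$|\psi|+\ve|\nabla\psi|\lesssim1$. Consequently
$$
\ve^2\sup|\psi|^4\lesssim\int_\Omega\psi^2\lesssim\ve^3 .
$$
Together with \eqref{Fest}, \eqref{eest} and \eqref{Xest}, this gives
$$
v=\sum_jw\big(r/\ve-F_j^*(s)\big)+O(\ve^\mu).
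$$

Define $f_j(\theta)=F_j^*(s(\theta))/\beta(\theta)$. For $|t|\le\ve\Lambda^2$,
Lemma \ref{geo} gives
$$
r/\ve-F_j^*(s)=\beta(t-\ve f_j)/\ve+O(\ve\Lambda^4).
$$
For larger $|t|$, the sum above and the sum in \eqref{profile} are both
$O(\ve)$. This proves \eqref{profile}. Properties \eqref{fj} follow from
Proposition \ref{ode} and the definition of $F^0$. Since
$\varsigma=(c_0\rho\beta s')^{-1}$, the identities \eqref{dict} turn
\eqref{Feq} with $h=0$ into \eqref{JT}.

\smallskip\noindent\textbf{Step 3: decay.}
We use Agmon's weighted estimate. Let $d=\operatorname{dist}(\cdot,\Gamma)$.
Testing \eqref{P} with $\ee^{4cd/\ve}u$ gives
$$
\int_\Omega(V-Cc^2-u^{p-1})\,\ee^{4cd/\ve}u^2\le0 .
$$
By Step 2, $u^{p-1}=o(1)$ where $d\ge C\ve\Lambda$. So for small $c$ we get
$\int_\Omega\ee^{4cd/\ve}u^2\le\ve^{-C}$. As in Step 2, the gradient bound
converts this into $u\le\ve^{-C}\ee^{-cd/\ve}$.
\end{proof}

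\begin{proof}[Proof of Theorem \ref{T2}]
Let $s\in\R/\ell\mathbb Z$, and replace the Neumann conditions in $s$ by
periodic ones. Lemma \ref{geo} holds in the Fermi coordinates of $g$, and
Lemma \ref{osc} below includes the periodic case. Take for $\E$ the
trigonometric polynomials of degree at most $K$. In \eqref{shift}, subtract
from $G_j$ its mean value, which preserves \eqref{Xest}. The boundary
integrals in Proposition \ref{err} are absent. The rest of the proof is
unchanged.
\end{proof}

\subsection{Proof of Proposition \ref{ode}}\label{S62}
Both \eqref{Feq} and \eqref{eeq} are instances of the problem
\begin{equation}\label{model}
\Delta\fu+P\fu+\kappa^2\Pi\,\cT(\fu)=b\ \text{ in }(0,\ell),
\qquad\fu'(0)=b_0,\quad\fu'(\ell)=b_1 .
\end{equation}
Here $\fu$ takes values in $\R^d$, the coefficients $P$ and $\Pi>0$ are
scalar functions, and $\kappa$ is large. Write
$\mathfrak d=\|b\|_1+|b_0|+|b_1|$.

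The linear estimate alone solves \eqref{model} only for small $\mathfrak d$,
which is not enough here. The next lemma allows $\mathfrak d$ of order
$\sqrt\kappa$ when the quadratic terms are non-resonant.

\begin{lemma}\label{osc}
Let $\cT$ be smooth near $0\in\R^d$, with $\cT(0)=0$ and
$\cT'(0)=\operatorname{diag}(\omega_1^2,\dots,\omega_d^2)$. Suppose that
$\omega_i>0$ and $\omega_i+\omega_j\ne\omega_l$ for all $i,j,l$, and that
$$
\|P\|_\infty+\|\Pi\|_{W^{2,1}}+\|1/\Pi\|_\infty\le M,\qquad
\Big|\sin\Big(\kappa\omega_i\int_0^\ell\sqrt\Pi\Big)\Big|\ge\frac1M
\quad\text{for all }i .
$$
There are $c,C>0$, depending only on $\cT,M,\rho,\ell$, such that for
$\kappa\ge C$ and $\mathfrak d\le c\sqrt\kappa$, problem \eqref{model} has a
solution $\fu\in W^{2,1}$ with
$$
\kappa\|\fu\|_\infty+\|\fu'\|_\infty\le C\mathfrak d .
$$
The difference of the solutions for two sets of data obeys the same bound in
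terms of the difference of the data. The same statements hold with periodic
boundary conditions.
\end{lemma}

\begin{proof}
\textbf{Step 1: complex amplitudes.}
Put $\Phi_i(s)=\kappa\omega_i\int_0^s\sqrt\Pi$ and
$\fs_i=(\rho\,\omega_i\sqrt\Pi)^{1/2}$, and set
$$
z_i=\ee^{\ii\Phi_i}\big(\kappa\fs_i\fu_i+\ii\rho\fu_i'/\fs_i\big).
$$
Let $\cT^\sharp(\fu)=\cT(\fu)-\cT'(0)\fu$. Differentiation shows that the
equation in \eqref{model} is equivalent to
\begin{equation}\label{zeq}
z_i'=\frac{\fs_i'}{\fs_i}\,\ee^{2\ii\Phi_i}\bar z_i
+\frac{\ii\rho}{\fs_i}\,\ee^{\ii\Phi_i}
\big(b_i-P\fu_i-\kappa^2\Pi\,\cT_i^\sharp(\fu)\big),\qquad
\fu_i=\frac{\operatorname{Re}(z_i\ee^{-\ii\Phi_i})}{\kappa\fs_i},
\end{equation}
where $b_i$ now denotes the $i$-th component of the function $b$.
The boundary conditions prescribe $\operatorname{Im}z_i(0)$ and
$\operatorname{Im}(z_i(\ell)\ee^{-\ii\Phi_i(\ell)})$. We use the norms
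$$
\|z\|_\kappa=\|z\|_\infty+\kappa^{-1/2}\|z'\|_1,\qquad
[W]=\sup_s\Big|\int_0^sW\Big|+\kappa^{-1/2}\|W\|_1 .
$$
The first is submultiplicative, and $[W]\lesssim\|W\|_1$.

Given $W$, the problem $z'=W$ with these boundary conditions has a unique
solution. Indeed, the only unknown is $\operatorname{Re}z_i(0)$, and its
coefficient in the condition at $\ell$ is $-\sin\Phi_i(\ell)$. This solution
satisfies
\begin{equation}\label{zlin}
\|z\|_\kappa\lesssim[W]+|b_0|+|b_1| .
\end{equation}
In the periodic case the condition is
$z_i(\ell)=\ee^{\ii\Phi_i(\ell)}z_i(0)$. The same conclusion holds, because
$|1-\ee^{\ii\Phi}|\ge|\sin\Phi|$.

\smallskip\noindent\textbf{Step 2: contraction.}
Let $\Phi=\kappa\omega\int_0^s\sqrt\Pi$ with a fixed $\omega\ne0$. One
integration by parts gives
$|\int_0^sa\,\ee^{\ii\Phi}|\lesssim\kappa^{-1}(\|a\|_\infty+\|a'\|_1)$.
Hence
\begin{equation}\label{ibp}
[a\,\ee^{\ii\Phi}]\lesssim\kappa^{-1/2}\|a\|_\kappa .
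\end{equation}
We estimate the Lipschitz constant of the right side of \eqref{zeq}, from
$\|\cdot\|_\kappa$ to $[\,\cdot\,]$, on the ball
$\|z\|_\kappa\le c'\sqrt\kappa$.
\begin{itemize}
\item The first term contributes $O(\kappa^{-1/2})$, by \eqref{ibp}.
\item The term $P\fu_i$ contributes $O(\kappa^{-1})$.
\item The quadratic part of $\cT^\sharp$ gives a sum of products of two of
the $z_j,\bar z_j$, with coefficients bounded in $C^1$ and with phases
$\Phi_i\pm\Phi_j\pm\Phi_l$. By hypothesis $\omega_i\pm\omega_j\pm\omega_l$ is
never zero. So by \eqref{ibp} this part contributes $O(c')$.
\item The rest of $\cT^\sharp$ has derivative $O(|\fu|^2)$, and
$|\fu|\lesssim|z|/\kappa$. It contributes $O(c'^2)$.
\end{itemize}
Choose $c'$ small, then $c$ small and $\kappa$ large. By \eqref{zlin},
problem \eqref{zeq} is a fixed point problem for a contraction of the ball.
The fixed point satisfies $\|z\|_\kappa\lesssim\mathfrak d$ and is Lipschitz
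in the data. This proves the lemma.
\end{proof}

\noindent\textbf{The positions.}
Write $F=F^0+\fu$. We have
$c_0\ve^{-2}\ee^{-(F^0_{j+1}-F^0_j)}=\Lambda Qa_j$ and
$JF_j^0=\Lambda Q(a_{j-1}-a_j)+JR_j$. So \eqref{Feq} becomes
\begin{equation}\label{toda}
\Delta\fu+Q\fu+\Lambda Q\,\cT(\fu)=h-JR,\qquad
\fu'=-R'\ \text{ at }s=0,\ell,
\end{equation}
where, with $a_0=a_N=0$,
$$
\cT_j(\fu)=a_j\big(\ee^{-(\fu_{j+1}-\fu_j)}-1\big)
-a_{j-1}\big(\ee^{-(\fu_j-\fu_{j-1})}-1\big).
$$
The map $\cT$ is unchanged when a common constant is added to all $\fu_j$,
and $\sum_j\cT_j=0$. Hence \eqref{toda} splits into an equation for the mean
$\bar\fu=\frac1N\sum_j\fu_j$ and a system in the hyperplane $\sum_j\fu_j=0$.

The mean solves $J\bar\fu=\frac1N\sum_jh_j$ with Neumann conditions.
By Lemma \ref{geo} it is uniquely determined, and
$\|\bar\fu\|_{C^1}\lesssim\|h\|_1$. In particular $\sum_jF_j^*=0$.

For the system in the hyperplane we need the eigenvalues of the symmetric
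matrix
$$
(\cT'(0)\fu)_j=a_{j-1}(\fu_j-\fu_{j-1})-a_j(\fu_{j+1}-\fu_j).
$$
It is the classical difference operator of the discrete Chebyshev
polynomials. Since $a_j=j(N-j)/2$, it sends the vector $(j^i)_{j=1}^N$ to
$\frac12i(i+1)\,j^i$ plus a polynomial in $j$ of lower degree. So its
eigenvalues are $\frac12i(i+1)$ for $0\le i\le N-1$, and on the hyperplane
they are $\omega_1^2,\dots,\omega_{N-1}^2$.

For $i\ge1$, the fractional part of $\sqrt2\,\omega_i=\sqrt{i(i+1)}$ lies in
$(0.4,0.5)$. The fractional part of a sum of two such numbers lies in
$(0.8,1)$. Therefore $\omega_i+\omega_j\ne\omega_l$.

We may thus apply Lemma \ref{osc} in a basis of eigenvectors, with
$\kappa=\sqrt\Lambda$, $P=\Pi=Q$ and $\mathfrak d=O(1)$. The sine condition
is the first one in \eqref{gap}. We obtain the first three bounds in
\eqref{Fest} and the continuity in $h$. The bound on $F''$ then follows from
\eqref{Feq}.

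\medskip\noindent\textbf{The amplitudes.}
Equation \eqref{eeq} is \eqref{model} with
$$
d=1,\quad\cT=\cT_0,\quad\kappa=1/\ve,\quad P=0,\quad
\Pi=(1+\ve kF_j^*)^{-1},\quad b=\Pi\tilde h_j,\quad b_0=b_1=0 .
$$
The only frequency is $\sqrt{\lambda_0}$, so the non-resonance condition
holds. By \eqref{Fest}, $\Pi$ is bounded in $W^{2,1}$, and
$$
\kappa\int_0^\ell\sqrt\Pi=\frac\ell\ve-\frac12\int_0^\ell kF_j^0+o(1).
$$
So the sine condition follows from the second one in \eqref{gap}. Finally,
$\mathfrak d\lesssim\ve^{-\mu}=o(\sqrt\kappa)$. Lemma \ref{osc} gives the
bounds on $e$ and $e'$ in \eqref{eest} and the continuity in $\tilde h$.
The bound on $e''$ follows from \eqref{eeq}. This proves Proposition
\ref{ode}. \qed

\end{document}
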